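\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\renewcommand{\vec}[1]{{\bf #1}}

\begin{document}
\title{Degeneracy threshold and reentrance of exciton ring fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fragmentation of exciton rings in coupled quantum wells (CQWs) has been attributed to stimulated exciton formation. We derive exact limits on this mechanism from the full nonlinear transport equations. For any strength of mean-field dipolar repulsion, a stationary ring can fragment only if the occupation of the lowest exciton state somewhere exceeds $e-1$. This constant is optimal, and a wide electron-hole interface becomes unstable as soon as it is passed. Without repulsion, a straight interface whose bare width is below $0.51$ exciton diffusion lengths fragments at no temperature, and every interface is smooth again at sufficiently low temperature. An asymptotic expansion for long exciton lifetime, the regime studied previously, shows that the threshold there is crossed on warming and that the transition is of first order.
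\end{abstract}
\maketitle

Bosons scatter preferentially into states that are already occupied. Owing to the small exciton mass, this stimulation can affect exciton kinetics at Kelvin temperatures. Indirect excitons in CQWs live long enough to cool to such temperatures and do show stimulated scattering \cite{Butov01}. They thus offer a setting in which Bose statistics may have macroscopic consequences.

A prominent candidate is found in the photoluminescence rings which surround a laser spot \cite{Butov02,Snoke02}. The external ring marks the interface between hole rich and electron rich regions \cite{Butov04,Rapaport,Haque}. Below about $2$K it breaks into a periodic chain of beads, even though the excitons repel each other \cite{Yang07}. Butov {\it et al.} \cite{Butov04} proposed that stimulated electron-hole binding is responsible, and derived an instability criterion for a spatially uniform gas.

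The theory was carried further by Levitov, Simons and Butov \cite{LSB}. For the uniform gas they found a Turing instability at $T_0/T=(1+\sqrt r)^2$, with $T_0$ the degeneracy temperature and $r$ a measure of carrier depletion. For the interface they took the carrier overlap width $\ell$ to be much smaller than the exciton diffusion length $\ell_x$, and held the binding rate constant in the unperturbed profile. This gave a continuous transition at a wavelength $\sim\ell^{1/3}\ell_x^{2/3}$. Simulations of the same reduced model show commensurability effects like those observed \cite{Yang15}. These treatments omit the repulsion. They also leave open how degenerate a ring must be in order to fragment, and whether a pattern of finite amplitude could exist in a classical gas.

Here we answer these questions without approximating the transport equations. We prove that fragmentation requires $T_0>T$ at the density maximum, and that this bound cannot be improved. Two further exact bounds confine the fragmented state to sufficiently wide interfaces and to a finite window of temperatures. Finally, a matched asymptotic expansion for $\ell\ll\ell_x$ revises the threshold and the order of the transition in that limit.

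In the model of Refs.~\cite{Butov04,LSB}, the electron, hole and exciton densities obey
\be\label{eq:model}
\begin{split}
\dot n&=D\Delta n-wnp+J,\qquad \dot p=D'\Delta p-wnp+J',\\
\dot n_x&=D_x\Delta n_x+wnp-\gamma n_x .
\end{split}
\ee
The binding rate is $w=w_0(1+\nu)$, where $\nu=e^u-1$ is the occupation of the lowest state and $u=T_0/T=n_x/n_0$, with $n_0\propto T$. We measure length in $\ell_x=(D_x/\gamma)^{1/2}$ and time in $1/\gamma$, and set $A=Dn/D_xn_0$, $B=D'p/D_xn_0$. Then
\be\label{eq:scaled}
\begin{split}
\tau\dot A&=\Delta A-R+j,\qquad \tau'\dot B=\Delta B-R+j',\\
\dot u&=\nabla\!\cdot\!(d\,\nabla u)+R-u,\qquad R=\Lambda e^uAB,
\end{split}
\ee
with $\tau=D_x/D$, $\tau'=D_x/D'$ and $\Lambda=w_0D_x^2n_0/\gamma DD'$.

The factor $d(u)>0$, equal to one in Eq.~(\ref{eq:model}), allows for repulsion. Mean-field drift with the Einstein relation of a Bose gas \cite{Ivanov02} gives $d=1+v(e^u-1)$, where $v\ge0$ is the interaction strength. We shall need only
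\be\label{eq:omega}
0\le\omega\equiv u\,d'(u)/d(u)\le4\qquad (u\le1).
\ee
This holds for every $v$, since $\omega\le ue^u/(e^u-1)\le e/(e-1)$.

We consider two settings. The first is a finite sample of arbitrary smooth shape, with given sources $j,j'\ge0$ and with the densities fixed at the edge. A disc excited at its center produces the ring. The second is a straight interface along the $y$ axis, with $j=j'=0$, fed by a carrier flux $c$ from each side. Its steady states may be periodic in $y$ with any period. They have bounded $u$, the minority density $m=\min(A,B)$ vanishes as $|x|\to\infty$, and $A-B=2Ux$. The interface has two parameters,
\be\label{eq:param}
U=\frac{c\,\ell_x}{2D_xn_0},\qquad \sigma=2^{1/3}\frac{\ell_0}{\ell_x},\qquad \Lambda=\frac1{U\sigma^3},
\ee
where $\ell_0=(DD'/w_0c)^{1/3}$ is the width in the absence of stimulation. At fixed flux and kinetic coefficients, $U\propto1/T$ and $\sigma$ is constant. In both settings $A,B,u>0$ in the interior, and perturbations vanish at the edge or as $|x|\to\infty$.

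How degenerate must the excitons be? The answer is a universal {\bf degeneracy threshold}. {\it A steady state with $u\le1$ everywhere has no zero mode, for any $D$ and $D'$. If $D=D'$, it has no growing or neutral mode of any kind. A steady state which breaks the rotational symmetry of the ring, or the translational symmetry of the interface, must therefore have}
\be\label{eq:threshold}
\max\,(T_0/T)>1,\qquad \max\nu>e-1 .
\ee

To prove this, perturb $(A,B,u)$ by $(a,b,\xi)e^{\lambda t}$ and write $\alpha=a/A$, $\beta=b/B$:
\be\label{eq:linear}
\begin{split}
\tau\lambda a&=\Delta a-\rho,\qquad \tau'\lambda b=\Delta b-\rho,\\
\lambda\xi&=\Delta(d\,\xi)-\xi+\rho,\qquad \rho=R(\alpha+\beta+\xi).
\end{split}
\ee
Suppose that $\lambda=0$, or that $\tau=\tau'$ and $\re\lambda\ge0$. Then $(\tau\lambda-\Delta)(a-b)=0$, so $a=b$. Thus $\alpha$ and $\beta$ have the same phase, and $|\alpha|^2+|\beta|^2\le|\alpha+\beta|^2$. Integrating by parts and using $\Delta A=R-j\le R$, we have
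\be\label{eq:carrier}
\begin{split}
-\re\!\int\!\alpha^*\Delta a&=\int\!\Big(A|\nabla\alpha|^2-\tfrac12|\alpha|^2\Delta A\Big)\\
&\ge-\tfrac12\int\! R|\alpha|^2 ,
\end{split}
\ee
and likewise for $\beta$. For the excitons we use a Picone-type identity,
\begin{multline*}
\re\nabla\xi^*\!\cdot\!\nabla(d\,\xi)-d\,\nabla u\cdot\!\nabla\big(|\xi|^2/u\big)\\
=d\Big[|\nabla\xi|^2+(\omega-2)\re(\xi^*\nabla\xi)\cdot\!\frac{\nabla u}{u}+|\xi|^2\frac{|\nabla u|^2}{u^2}\Big].
\end{multline*}
The bracket is nonnegative because $|\omega-2|\le2$. Since $-\nabla\cdot(d\,\nabla u)=R-u$, integration gives
\be\label{eq:picone}
\re\!\int\!\xi^*\big[\xi-\Delta(d\,\xi)\big]\ge\int\!\frac Ru|\xi|^2 .
\ee
Now multiply the equation for $a$ by $(\alpha+\beta)^*$ and the equation for $\xi$ by $\xi^*$, integrate, and add the real parts. The cross terms $R(\alpha+\beta)^*\xi$ cancel, and Eqs.~(\ref{eq:carrier}),(\ref{eq:picone}) leave
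\begin{multline}\label{eq:energy}
\re\lambda\int\!\Big[\tau\Big(\frac1A+\frac1B\Big)|a|^2+|\xi|^2\Big]\\
+\int\! R\Big[\tfrac12|\alpha+\beta|^2+\Big(\frac1u-1\Big)|\xi|^2\Big]\le0 .
\end{multline}
(To justify these steps where $A$ or $B$ is small, use the weights $1/(A+\epsilon)$ and $1/(B+\epsilon)$ and let $\epsilon\to0$. The cross terms then cancel by dominated convergence, because $R/A+R/B$ grows at most linearly.) For $u\le1$ every term in Eq.~(\ref{eq:energy}) is nonnegative. Hence $a=b=0$, so that $\rho=0$ and $\xi=0$.

The last claim follows by the usual argument for nondegenerate solutions \cite{Alikakos}. The azimuthal derivative of any steady ring, or the $y$ derivative of any steady interface, solves Eq.~(\ref{eq:linear}) with $\lambda=0$. If $u\le1$, it must vanish. Since we linearize about the patterned state itself, Eq.~(\ref{eq:threshold}) applies to patterns of any amplitude, stable or not.

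We note that the ring model of Ref.~\cite{Butov04} also includes electron escape, $J=I-n/t_e$. Outside the overlap zone $n=\Phi_+/D$, where $\Phi=Dn-D'p$ and $\Phi_+=\max(\Phi,0)$. If this form of the escape term is used throughout, $\Phi$ solves the closed monotone equation $-\Delta\Phi+\Phi_+/Dt_e=I-J'$. Its solution is unique, and obeys $\Phi\le DIt_e$ for uniform $I$ and an edge density $n\le It_e$. Then $J$ is a fixed, symmetric, nonnegative source and Eq.~(\ref{eq:threshold}) holds. The remaining part of the escape term, confined to the overlap zone, is not covered by the proof.

From here on we set $d=1$. Degeneracy alone does not suffice, because the straight interface is subject to two further {\bf limits on fragmentation}. {\it No fragmented steady state exists, at any temperature, unless}
\be\label{eq:width}
\frac{\ell_0}{\ell_x}\ge\Big(\frac{e^2}{54}\Big)^{1/3}\approx0.515 .
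\ee
{\it Moreover, for each $\sigma$ none exists once $U$ is large enough.}

To see this, let $\theta=(A+B)/2=m+U|x|$, so that $\Delta\theta=R$ and $\Delta m=R-2U\delta(x)$. For $|x|\ge\sigma$,
\be\label{eq:decay}
\Delta m=\Lambda e^um(m+2U|x|)\ge m/\sigma^2 ,
\ee
so $m$ and $AB$ decay exponentially. Let $G=(1-\Delta)^{-1}$, whose kernel $K_0(r)/2\pi$ is positive and has unit integral. From $u=GR$ we get
\be\label{eq:u}
u=Ue^{-|x|}-m+Gm\ge U-\theta .
\ee
Next, let $\vec r_0=(x_0,y_0)$ be the point where $AB$ is largest. There $B\nabla A+A\nabla B=0$, which together with $A-B=2Ux$ gives $\nabla A\cdot\nabla B=-U^2AB/\theta^2$. The condition $\Delta(AB)=2\theta R+2\nabla A\cdot\nabla B\le0$ becomes $\Lambda e^u\theta^3\le U^2$, or
\be\label{eq:theta}
\theta\le\sigma Ue^{-u/3}\qquad\text{at }\vec r_0 .
\ee
In particular, $m\le\sqrt{AB}\le\sigma U$ everywhere and $|x_0|\le\sigma$.

In a fragmented state $a=\partial_yA=\partial_yB$ does not vanish identically. With $\xi=\partial_yu$ and $V=R/A+R/B$, Eq.~(\ref{eq:linear}) reads $\Delta a=Va+R\xi$ and $\xi=Ga-a$. At the maximum of $|a|$ we have $a\Delta a\le0$, and so $V|a|\le R|\xi|\le2R|a|$. Since $R/V\le\sqrt{AB}/2$, it follows that $AB\ge1$ at that point. Hence $\theta(\vec r_0)\ge1$.

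Inserting $U\le u+\theta$ in Eq.~(\ref{eq:theta}) and dividing by $\theta\ge1$, we obtain
\[
1\le\sigma(1+u)e^{-u/3}\le3e^{-2/3}\sigma ,
\]
which is Eq.~(\ref{eq:width}).

For the second claim, take $\chi=(1-r^2/L^2)^2$ in the disc of radius $L=15\sigma$ centered at $(0,y_0)$, and $\chi=0$ outside. Since $\Delta\chi\ge-8/L^2$ and $0\le m\le\sigma U$,
\begin{align*}
\int\!\chi R&=\int\! m\,\Delta\chi+2U\!\int\!\chi(0,y)\,dy\\
&\ge(32-8\pi)\sigma U\ge2\pi\sigma U .
\end{align*}
The disc lies within $16\sigma$ of $\vec r_0$, so $u(\vec r_0)\ge\sigma K_0(16\sigma)U$. By Eq.~(\ref{eq:theta}), fragmentation then requires
\be\label{eq:reentrance}
\sigma U\exp\big[-\tfrac13\sigma K_0(16\sigma)\,U\big]\ge1 ,
\ee
which fails at large $U$. The constant in the exponent is crude, but the physical reason is simple. Strong stimulation makes the overlap zone so thin that it holds too few carriers to feed a fluctuation. As $u=GR$ is also bounded by $U+\sigma U$, Eqs.~(\ref{eq:threshold}),(\ref{eq:reentrance}) confine fragmentation to a finite window of temperatures.

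We now show that the threshold (\ref{eq:threshold}) is {\bf optimal}. For stationary patterns it is enough to take a uniformly excited disc, with edge values equal to those of the uniform state. A Dirichlet mode with $-\Delta=k^2$ is a zero mode when $u=(1+k^2)(1+V/k^2)$, the relation found in Ref.~\cite{LSB}. Choose the lowest mode proportional to the cosine of the azimuth. Make the disc large, and then take $\Lambda$ so small that $V\ll k^4$. The root is then simple and arbitrarily close to $u=1$, and no other mode even in the azimuth shares it. By the theorem on bifurcation from a simple eigenvalue \cite{CR}, non-circular steady states branch off there.

The threshold is also reached by the interface itself. {\it Let $0<\varepsilon<1$. If $\sigma$ is large enough, then for any $D$ and $D'$ every smooth ($y$-independent) interface with $1+\varepsilon\le\max u\le2$ is unstable against a modulation along $y$. Such interfaces exist.} For $D=D'$, therefore, the onset of instability tends to exactly $T=T_0$ as $\ell_0/\ell_x\to\infty$.

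We first bound the profile, assuming only $\max u\le2$ and $\sigma\ge1$. Write $X=|x|/\sigma$, and let $C$ denote numerical constants. From $u=GR$ we have $|u'|\le u\le2$. Since $\theta$ is convex, with $\theta(0)\le\sigma U$ and $\theta\ge U|x|$, its slope at $x=\pm2\sigma$ is at least $U/2$ in magnitude. Thus
\be\label{eq:Ubound}
U\le\int_{-2\sigma}^{2\sigma}\!R\,dx=\int_{-2\sigma}^{2\sigma}\!(u-u'')\,dx\le12\sigma .
\ee
Equation (\ref{eq:decay}) gives $m\le\sigma Ue^{1-X}$. Let $h=\Lambda AB$. Using $\theta\le\sigma U(1+X)$, $V=2\Lambda e^u\theta$, $R\le Vm$ and $|A'|,|B'|\le2U$, we find
\be\label{eq:profile}
\begin{gathered}
V\le C\sigma^{-2}(1+X),\qquad R\le C(1+X)e^{-X},\\
|h'|\le C\sigma^{-1}(1+X).
\end{gathered}
\ee
Suppose that $h=1/e+2\eta$ at some point, with $\eta>0$. Since $h\le R$, all points with $h>1/e$ have $X\le C$. So $h\ge1/e+\eta$ on an interval of length $\eta\sigma/C$. On this interval $-u''=he^u-u\ge\eta$, which is compatible with $0\le u\le2$ only if $\eta^3\sigma^2\le C$. Hence $h\le1/e+C\sigma^{-2/3}$ everywhere.

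Consider next the operator $H=-\partial_x^2+1-R$, which governs exciton fluctuations at frozen carrier densities. Let $f=u-1$. Where $f\ge0$, the inequality $e^f(1-f)\le1-f^2/2$ gives
\[
Hf=he^u(2-u)-1\le C\sigma^{-2/3}-f^2/2 .
\]
Take the trial function $\chi f_+$, where $\chi$ is now a tent of unit height and half-width $L=512/\varepsilon^4$, centered at the peak of $u$. Since $f\ge\varepsilon/2$ within $\varepsilon/4$ of the peak,
\begin{align*}
\langle\chi f_+,H\chi f_+\rangle&=\int\!\big(\chi^2f_+Hf+\chi'^2f_+^2\big)dx\\
&\le CL\sigma^{-2/3}-\frac{\varepsilon^4}{128}+\frac2L\le-\frac1L
\end{align*}
for large $\sigma$. The squared norm of the trial function is below $2L$. So $H$ has an eigenvalue below $-2k^2$, where $k=1/2L$ is independent of $\sigma$. By the Birman-Schwinger bound \cite{RS}, the number $N$ of negative eigenvalues of $H$ obeys $N\le\frac12\int R\,dx=U\le12\sigma$.

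It remains to restore the carriers. For a modulation $e^{iky}$, Eq.~(\ref{eq:linear}) becomes
\be\label{eq:pencil}
(\lambda+k^2+H)\xi=K(\lambda)\xi,\qquad K(\lambda)\xi\equiv R(\alpha+\beta),
\ee
where $(\tau\lambda+k^2-\partial_x^2+R/A)a=-(R/B)b-R\xi$, and similarly for $b$. For $\re\lambda\ge0$ we apply Kato's inequality \cite{RS} to these two equations and add the results. The terms in $R/A$ and $R/B$ cancel, leaving
\[
(k^2-\partial_x^2)(|a|+|b|)\le2R|\xi| .
\]
The same bound holds for the series obtained by iterating the two equations. The series therefore converges, and $K$ is analytic in $\re\lambda>0$. By Eq.~(\ref{eq:profile}), the kernel of $K$ is dominated by
\[
\frac{V(x)R(x')}{k}\,e^{-k|x-x'|}\le\frac{C(1+|x-x'|)}{k\sigma^2}\,e^{-k|x-x'|},
\]
so that $\|K\|\le C_\varepsilon\sigma^{-2}$ in $L^2$, with $C_\varepsilon$ depending only on $\varepsilon$.

Without $K$, Eq.~(\ref{eq:pencil}) has at most $N$ positive eigenvalues, and one of them exceeds $k^2$. There is thus a point $\lambda_1\in(0,k^2)$ at a distance of at least $k^2/2(N+1)$ from the spectrum. On the line $\re\lambda=\lambda_1$, closed by a large arc to the right, $\|(\lambda+k^2+H)^{-1}K\|\le C_\varepsilon/\sigma<1$. The operator form of Rouch\'e's theorem \cite{GS} states that such a perturbation preserves the number of eigenvalues inside the contour. A mode with $\re\lambda>0$ therefore survives.

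As for existence, let $u\ge0$ be a given function that vanishes at infinity. The equation $\Theta''=\sigma^{-3}e^u(\Theta^2-x^2)$ for $\Theta=\theta/U$ has a unique solution between the subsolution $|x|$ and the supersolution $(x^2+\sigma^2)^{1/2}$. Steady states are the solutions of $u=U{\cal T}(u)$, where ${\cal T}(u)=G\Theta''$. This map is continuous and compact, since $0\le{\cal T}\le1$, $|\partial_x{\cal T}|\le1$, and the tails decay uniformly. The Leray-Schauder continuation theorem \cite{Rabinowitz} then gives an unbounded connected branch of solutions starting at $U=u=0$. By Eq.~(\ref{eq:Ubound}) the branch must leave the region $\max u\le2$, so its peak takes every value in $(0,2]$.

Where, in this picture, does the long-lifetime regime of Ref.~\cite{LSB} belong? We find that it describes the low-temperature edge of the window, and that the {\bf transition is of first order} there. Unlike the results above, this one is derived by a matched asymptotic expansion, in $U\gg1$, without rigorous control of the remainder. The method is that used for cellular diffusion flames \cite{KWR,CM}.

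In the overlap zone we set $z=Ux$. Equation (\ref{eq:u}) gives $u\simeq U-\theta+\psi(y)$, where $\psi$ is the value of $Gm$ at $x=0$. The binding rate thus varies by a factor of order one across the zone, and cannot be held constant. To leading order,
\be\label{eq:linan}
\theta_{zz}={\cal D}\,e^{-\theta}(\theta^2-z^2),\qquad {\cal D}=\frac{e^{U+\psi}}{(\sigma U)^3}.
\ee
This is Li\~n\'an's equation for a symmetric diffusion flame \cite{Linan}, with the Bose factor in place of the Arrhenius factor. Its solutions behave as $\theta\simeq s|z|+m_\infty$ at large $|z|$. We take from Li\~n\'an's numerical solution that, for $s=1$, two branches merge at a simple turning point, the minimum ${\cal D}_E\approx0.856$ of ${\cal D}$.

Let $m_E$ be the offset at this point, and write $m_\infty=m_E+\phi(y)$. Near the turning point,
\be\label{eq:inner}
\ln({\cal D}/{\cal D}_E)=\kappa_1(s-1)+\kappa_2\phi^2,\qquad\kappa_2>0 .
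\ee
To find $\kappa_1$, multiply the linearized Eq.~(\ref{eq:linan}) by its zero mode $\theta_1$, normalized to one at infinity, and integrate. This gives $\kappa_1=2/\!\int\theta_1\theta_{zz}dz$. The mode is nodeless, because it terminates the branch of minimal solutions, and so $\kappa_1>0$.

Outside the zone, binding is frozen out to distances of order $\sigma$, which is exponentially large in $U$. Hence $m$ is harmonic there, and a component $\phi_ke^{iky}$ extends as $e^{-|kx|}$. It changes the slope $s$ by $-|k|\phi_k/U$, and it changes $\psi$ by $(1-|k|/\sqrt{1+k^2})\phi_k$. Matching to Eq.~(\ref{eq:inner}) yields
\be\label{eq:amplitude}
\mu+\hat E\phi=\kappa_2\phi^2,\qquad E(k)=1-\frac{|k|}{\sqrt{1+k^2}}+\frac{\kappa_1|k|}U ,
\ee
where $\hat E$ multiplies $\phi_k$ by $E(k)$, and $\mu=U-3\ln(\sigma U)+m_E-\ln{\cal D}_E$.

The smooth solution $\phi_0\simeq-\mu$ has a zero mode when $2\kappa_2\phi_0=E(k)$. As $\mu$ decreases, this first happens at the minimum of $E\simeq1/2k^2+\kappa_1|k|/U$,
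\be\label{eq:kc}
k_c=\Big(\frac U{\kappa_1}\Big)^{1/3},\quad E_c=\frac3{2k_c^2},\quad\mu_c=-\frac{E_c}{2\kappa_2}.
\ee
At these scales $\phi\sim U^{-2/3}$, and the modulated terms in Eq.~(\ref{eq:amplitude}) are of order $U^{-4/3}$. The curvature of $e^{-|x|}$ and the inner part of $Gm$ shift $\mu$ by $O(1/U)$ and add terms of order $U^{-5/3}$. Transverse diffusion within the zone and the higher terms of Eq.~(\ref{eq:inner}) contribute at order $U^{-2}$.

Since $\ell\sim\ell_x/U$, the wavelength has the scaling found in Ref.~\cite{LSB}. The threshold, however, is
\be\label{eq:lowT}
e^U/U^3\simeq{\cal D}_E\,e^{-m_E}\sigma^3 ,
\ee
and $\mu$ increases on cooling. At fixed flux and kinetic coefficients, the instability is thus reached on {\it warming}, in accord with Eq.~(\ref{eq:reentrance}).

To find the direction of the bifurcation, put $\phi=\phi_0+\phi_1\cos k_cy+\phi_2\cos2k_cy+\ldots$ in Eq.~(\ref{eq:amplitude}). Since $E(2k_c)-E_c=5/8k_c^2$, the second harmonic is $\phi_2=\frac45\kappa_2k_c^2\phi_1^2$. The shift of the mean, $\simeq\kappa_2\phi_1^2/2$, is smaller by a factor of order $k_c^{-2}$. The first harmonic then requires $E_c-2\kappa_2\phi_0=\kappa_2\phi_2$, or
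\be\label{eq:subcritical}
\mu-\mu_c=\tfrac25\,\kappa_2k_c^2\,\phi_1^2>0 .
\ee
Weak patterns therefore exist only on the side where the smooth interface has not yet reached its threshold. The bifurcation is subcritical, and the amplitude cannot grow continuously from zero beyond it. This does not conflict with the continuous onset found numerically at $\ell_x/\ell=4$ \cite{LSB}, but it shows that such an onset does not persist to $\ell_x\gg\ell$.

The threshold (\ref{eq:threshold}) contains no kinetic coefficients, and so it can be tested directly. With $n_0=2gMk_BT/\pi\hbar^2$, $M=0.21\,m_0$ and $g=4$, as in Refs.~\cite{Butov04,LSB}, beads at $2$K require a peak density above $1.2\times10^{11}$ cm$^{-2}$. The ideal Bose gas expression $n_0=gMk_BT/2\pi\hbar^2$ lowers this to $3\times10^{10}$ cm$^{-2}$. The original estimate, $10^{10}$ cm$^{-2}$ \cite{Butov04}, falls short of both values. The later figure of $10^{10}$ cm$^{-2}$ per spin state \cite{Yang15} just exceeds the second. Since densities inferred from the line shift are sensitive to correlations \cite{Schindler}, an independent measurement of the peak density is needed.

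Our bounds concern the model (\ref{eq:scaled}). They do not exclude oscillatory instabilities at $D\ne D'$, and reentrance relies on the law $w\propto e^u$ remaining valid at large $u$. Nor do they constrain mechanisms based on Coulomb drift of the carriers \cite{Wilkes} or on exciton condensation \cite{Sugakov,Andreev}. A stationary bead pattern with $\nu\le e-1$ throughout would therefore call for physics beyond stimulated binding and mean-field repulsion.

\begin{thebibliography}{99}
\bibitem{Butov01} L.V. Butov {\it et al.}, Phys. Rev. Lett. {\bf 86}, 5608 (2001).
\bibitem{Butov02} L.V. Butov, A.C. Gossard, and D.S. Chemla, Nature {\bf 418}, 751 (2002).
\bibitem{Snoke02} D. Snoke {\it et al.}, Nature {\bf 418}, 754 (2002).
\bibitem{Butov04} L.V. Butov, L.S. Levitov, A.V. Mintsev, B.D. Simons, A.C. Gossard, and D.S. Chemla, cond-mat/0308117; Phys. Rev. Lett. {\bf 92}, 117404 (2004).
\bibitem{Rapaport} R. Rapaport {\it et al.}, Phys. Rev. Lett. {\bf 92}, 117405 (2004).
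\bibitem{Haque} M. Haque, Phys. Rev. E {\bf 73}, 066207 (2006).
\bibitem{Yang07} Sen Yang {\it et al.}, Phys. Rev. B {\bf 75}, 033311 (2007).
\bibitem{LSB} L.S. Levitov, B.D. Simons, and L.V. Butov, Phys. Rev. Lett. {\bf 94}, 176404 (2005); Solid State Commun. {\bf 134}, 51 (2005).
\bibitem{Yang15} Sen Yang, L.V. Butov, B.D. Simons, K.L. Campman, and A.C. Gossard, arXiv:1502.02101.
\bibitem{Ivanov02} A.L. Ivanov, Europhys. Lett. {\bf 59}, 586 (2002).
\bibitem{Alikakos} N.D. Alikakos and P.W. Bates, Ann. Inst. H. Poincar\'e C {\bf 5}, 141 (1988).
\bibitem{CR} M.G. Crandall and P.H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols. II and IV (Academic Press, 1975 and 1978).
\bibitem{GS} I.C. Gohberg and E.I. Sigal, Math. USSR Sb. {\bf 13}, 603 (1971).
\bibitem{Rabinowitz} P.H. Rabinowitz, J. Funct. Anal. {\bf 7}, 487 (1971).
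\bibitem{KWR} J.S. Kim, F.A. Williams, and P.D. Ronney, J. Fluid Mech. {\bf 327}, 273 (1996).
\bibitem{CM} S. Cheatham and M. Matalon, J. Fluid Mech. {\bf 414}, 105 (2000).
\bibitem{Linan} A. Li\~n\'an, Acta Astronautica {\bf 1}, 1007 (1974).
\bibitem{Schindler} C. Schindler and R. Zimmermann, Phys. Rev. B {\bf 78}, 045313 (2008).
\bibitem{Wilkes} J. Wilkes, E.A. Muljarov, and A.L. Ivanov, Phys. Rev. Lett. {\bf 109}, 187402 (2012).
\bibitem{Sugakov} A.A. Chernyuk and V.I. Sugakov, Phys. Rev. B {\bf 74}, 085303 (2006).
\bibitem{Andreev} S.V. Andreev, Phys. Rev. Lett. {\bf 110}, 146401 (2013).
\end{thebibliography}

\end{document}
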